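\documentclass[12pt]{amsart}
\usepackage{geometry,amssymb}
\usepackage[mathscr]{eucal}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Thm]{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\belt}{\mathscr B}
\newcommand{\Eh}{\widehat E}
\newcommand{\eps}{\varepsilon}
\newcommand{\w}{\wedge}
\numberwithin{equation}{section}

\begin{document}
\title[Prescribing the projective invariant]{Prescribing the projective invariant of a strongly $\C$-convex hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The relative position of the standard and projective dual CR structures on a strongly $\C$-convex hypersurface is measured by a projective invariant $\varphi$ with values in $(0,1]$. We prove a theorem of Nash--Kuiper type for this invariant in all dimensions. In particular, every continuous function from the sphere to $(0,1]$ is the invariant of a closed strongly convex $C^2$ hypersurface. In $\C^2$ we show that projective-umbilic points can always be removed by a smooth $C^1$-small perturbation, which answers a question of Barrett and Grundmeier. We also show that a smooth closed strongly $\C$-convex hypersurface in $\C^2$ with constant $\varphi$ is a projective image of the sphere.
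\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a compact connected real hypersurface of class $C^2$ in $\C^n\subset\CP^n$, $n\ge2$. Let $H\subset TS$ be the maximal complex subbundle and $J$ its complex structure. The hypersurface is {\em strongly $\C$-convex} if its second fundamental form $\II$, taken with respect to the inward normal, is positive definite on $H$. (Any compact hypersurface of this kind in $\CP^n$ can be moved into $\C^n$ [Bar, \S5.2].)

In suitable complex linear coordinates $x_j+iy_j$ on $H_p$ the form $\II$ becomes
\begin{equation}\label{E:normal}
\sum_{j=1}^{n-1}(1+\beta_j)\,dx_j^2+(1-\beta_j)\,dy_j^2,\qquad 1>\beta_1\ge\dots\ge\beta_{n-1}\ge0.
\end{equation}
Barrett [Bar, \S5] showed that the function
\[\varphi_S=\prod_{j=1}^{n-1}(1-\beta_j^2)\]
is a projective invariant. A power of it is the weight, relative to Fefferman's measure, in his dual Hardy spaces. For $n=2$ we have $\varphi_S=1-|\belt_S|^2$, where $\belt_S$ is the Beltrami tensor of $S$.

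The map sending a point to its complex tangent hyperplane induces a second complex structure $J^*$ on $H$, the {\em projective dual} CR structure. The characterization of sums of CR and dual CR functions by Barrett and Grundmeier [BG2] begins with the invertibility of $J-J^*$. We will see that
\[\det(J-J^*)=4^{n-1}/\varphi_S.\]
A point at which $\varphi_S=1$ is {\em projective-umbilic}. These are exactly the points at which the dual CR structure agrees with the conjugate one.

The purpose of this paper is to determine which functions occur as $\varphi_S$. Prescribing $\varphi_S$ imposes one second order equation on one unknown function. Nevertheless its classical solutions turn out to be very flexible. Throughout, ``smooth'' means $C^\infty$.

\begin{ThmA}
Let $S\subset\C^n$ be smooth, compact and strongly $\C$-convex. Consider the following conditions on a continuous function $\psi\colon S\to(0,1]$.
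\begin{enumerate}
\item[(a)] $\psi\le\varphi_S$.
\item[(b)] There are $C^2$ embeddings $\iota_k\colon S\to\C^n$, bounded in $C^2$ and converging in $C^1$ to the inclusion, such that each $\iota_k(S)$ is strongly $\C$-convex and $\varphi_{\iota_k(S)}\circ\iota_k=\psi$.
\end{enumerate}
For $n>2$ these conditions are equivalent. For $n=2$, {\rm(b)} implies {\rm(a)}, and the converse holds if $\psi<\varphi_S$ everywhere or if $S$ is the unit sphere. When $S$ is strongly convex, the hypersurfaces constructed are strongly convex.
\end{ThmA}

Thus for each $n\ge2$, {\em every} continuous function $S^{2n-1}\to(0,1]$ is the invariant of a closed strongly convex $C^2$ hypersurface. In particular the invariant may be any constant in $(0,1]$, and the projective-umbilic set may be any closed set.

Barrett and Grundmeier proved that the boundary of a bounded strongly pseudoconvex complete circular domain in $\C^2$ has projective-umbilic points. They asked whether the same is true of every compact strongly $\C$-convex hypersurface in $\CP^2$ [BG1, \S4]. It is not.

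\begin{ThmB}
Let $S\subset\C^2$ be smooth, compact and strongly $\C$-convex, and let $\max|\belt_S|<k<1$. Then $S$ is a $C^1$ limit of smooth strongly $\C$-convex hypersurfaces $S_j$ without projective-umbilic points such that $|\belt_{S_j}|\to k$ uniformly. Moreover, the unit sphere is a $C^\infty$ limit of real-analytic strongly convex hypersurfaces without projective-umbilic points.
\end{ThmB}

On the other hand, the $C^2$ hypersurfaces with $|\belt_S|\equiv k>0$ given by Theorem A cannot be smooth.

\begin{ThmC}
For $S\subset\C^2$ smooth, compact and strongly $\C$-convex, $\varphi_S$ is constant if and only if $S$ is a projective image of the unit sphere.
\end{ThmC}

Theorem C is a global statement. The hypersurfaces $\Im z_2=|z_1|^2+k\Re z_1^2$ have constant invariant, as do the hypersurfaces $|z_1|^p+|z_2|^p=1$ away from the axes [Bar, \S5].

We begin in \S\ref{S:inv} with the linear algebra of the invariant. In \S\ref{S:corr} we construct oscillations which change it by a definite amount at every point. In \S\ref{S:iter} we iterate them in the manner of Nash and Kuiper and prove the necessity of (a). Theorem A is completed in \S\ref{S:high} for $n>2$ and in \S\ref{S:two} for $n=2$, where Theorem B is also proved. Theorem C is proved in \S\ref{S:rigid} using the coframe of [BG2]. Earlier work on related problems is reviewed in \S\ref{S:other}.

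\section{The invariant $\varphi$}\label{S:inv}

In the coordinates of \eqref{E:normal}, the $J^*$-linear forms on $H_p$ are spanned by
\begin{equation}\label{E:dual}
\beta_j\,dz_j+d\bar z_j=(1+\beta_j)\,dx_j-i(1-\beta_j)\,dy_j;
\end{equation}
see [Bar, \S6.4] or [BG2, \S2].

\begin{Prop}
We have $\det(J-J^*)=4^{n-1}/\varphi_S$. Moreover $J^*=-J$ at $p$ if and only if $\varphi_S(p)=1$.
\end{Prop}

\begin{proof}
By \eqref{E:dual}, $J-J^*$ acts on the $(x_j,y_j)$-plane by the matrix
\[\begin{pmatrix}0&-2/(1+\beta_j)\\ 2/(1-\beta_j)&0\end{pmatrix}.\qedhere\]
\end{proof}

Now let $V$ be a real vector space of dimension $2n-2$ with a complex structure $J$. For a positive definite form $A$ on $V$ set
\[A^J=\tfrac12\bigl(A+A(J\cdot,J\cdot)\bigr),\qquad E(A)=\log\frac{\det A^J}{\det A}.\]
Every $A$ can be put in the form \eqref{E:normal}, and then $E(A)=-\sum\log(1-\beta_j^2)$. Hence
\[-\log\varphi_S=E(\II|_H).\]

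For a symmetric form $P$ let $|P|_A=\sup|P(v,v)|/A(v,v)$. For covectors $\xi,\eta$ let $\langle\xi,\eta\rangle_A$ be the dual inner product and $\xi\eta$ the symmetric product, so that $\xi^2=\xi\otimes\xi$. The symbol of $E$ at $A$ is
\[\sigma_A(\xi,\eta):=dE_A(\xi\eta)=\langle\xi,\eta\rangle_{A^J}-\langle\xi,\eta\rangle_A.\]

Fix $\Lambda>0$. Until the end of \S\ref{S:two}, the letters $c$ and $C$, with or without subscripts, denote positive constants depending only on $n$ and $\Lambda$.

\begin{Lem}\label{L:alg}
Suppose that $E(A)\le\Lambda$.
\begin{enumerate}
\item[(a)] On the set $|P|_A\le1/2$, the derivatives of $P\mapsto E(A+P)$ of order at most three are bounded by $C$ with respect to $|\cdot|_A$.
\item[(b)] The eigenvalues of $\sigma_A$ relative to $\langle\cdot,\cdot\rangle_A$ are the numbers $\pm\beta_j$, and $c\sqrt{E(A)}\le\beta_1\le\sqrt{E(A)}$.
\item[(c)] If $|\xi|_A=1$ and $\sigma_A(\xi,\xi)=0$, then $E(A+t\xi^2)=E(A)+t^2/4+O(t^3)$.
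\end{enumerate}
\end{Lem}

\begin{proof}
The hypothesis gives $\beta_1^2\le1-e^{-\Lambda}$. The forms \eqref{E:normal} therefore range over a compact set, which proves (a).

In the $A$-orthonormal coframe $\sqrt{1+\beta_j}\,dx_j$, $\sqrt{1-\beta_j}\,dy_j$ the form $\sigma_A$ is diagonal with entries $\pm\beta_j$. Also $\beta_1^2\le E(A)\le(n-1)e^\Lambda\beta_1^2$. This proves (b).

In (c), the covectors $\xi$ and $\xi\circ J$ are orthonormal for $A^J$. Hence
\[E(A+t\xi^2)-E(A)=2\log(1+t/2)-\log(1+t).\qedhere\]
\end{proof}

\section{Corrugations}\label{S:corr}

From now on $S$ is smooth. Unmarked norms and the Hessian $\nabla^2$ refer to its Euclidean metric.

In this section $W$ is an open subset of $S$, and $H\subset TW$ is {\em any} smooth subbundle of rank $2n-2$ with a smooth complex structure $J$. For a Riemannian metric $B$ on $W$ we write $E(B)$ for $E(B|_H)$. The symbol $\sigma_B$ acts on 1-forms through their restrictions to $H$. A {\em tolerance} is a positive continuous function on $W$.

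We use a standard covering fact. Every open cover of a $(2n-1)$-manifold has a locally finite refinement by relatively compact open sets $U_i$, with labels $\lambda_i\in\{1,\dots,2n\}$, such that distinct sets with the same label are disjoint. (Take the open stars of the vertices in the barycentric subdivision of a fine triangulation.) We may then choose $\chi_i\in C_c^\infty(U_i)$ with $\chi_i\ge0$ and $\sum\chi_i^2=1$. We call $(U_i,\lambda_i,\chi_i)$ a {\em labelled refinement}.

By Lemma \ref{L:alg}(c), an oscillation in a null direction of $\sigma_B$ raises $E$. The gain vanishes at the nodes of the oscillation, however, and for $C^2$ solutions we need a gain everywhere. We obtain it by using two null directions at once, together with a correction of second order.

\begin{Lem}\label{L:wave}
There are constants $c_0$ and $C$ with the following property. Let $B$ be a smooth metric with $E(B)\le\Lambda$ on an open set $U\subset W$. Let $\xi_\pm$ be smooth 1-forms on $U$ which vanish on the $B$-orthogonal complement of $H$ and satisfy
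\[|\xi_\pm|_B=1,\qquad\sigma_B(\xi_+,\xi_+)=\sigma_B(\xi_-,\xi_-)=0,\qquad s:=\sigma_B(\xi_+,\xi_-)>0.\]
Let $a\in C_c^\infty(U)$ be real with $|a|\le c_0s$. Then for each $\eps>0$ there is a real $f\in C_c^\infty(U)$ with
\begin{gather*}
|f|+|df|<\eps,\qquad|\nabla^2f|_B\le C|a|+\eps,\\
a^2/8-\eps\le E(B+\nabla^2f)-E(B)\le Ca^2+\eps.
\end{gather*}
\end{Lem}

\begin{proof}
Fix $0<\eta<1$. Choose a labelled refinement $(U_i,\lambda_i,\chi_i)$ on $U$ such that each $U_i$ carries smooth real functions $y_i^\pm$ with $|dy_i^\pm-\xi_\pm|_B<\eta$. For large $N$ set
\[g_\pm=\sqrt2\sum_i\chi_i\cos(N\lambda_iy_i^\pm).\]
Since $\sum\chi_i\le\sqrt{2n}$, we have $|g_\pm|\le2\sqrt n$. Moreover
\begin{equation}\label{E:square}
g_\pm^2-1=\sum_i\chi_i^2\cos(2N\lambda_iy_i^\pm)+2\sum_{i\ne j}\chi_i\chi_j\cos(N\lambda_iy_i^\pm)\cos(N\lambda_jy_j^\pm),
\end{equation}
and $\lambda_i\ne\lambda_j$ in every non-zero term of the last sum. Put $\gamma=d^2E_B(\xi_+^2,\xi_-^2)$, so that $|\gamma|\le C$, and define
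\[R=a^2\left(\tfrac14(g_+^2-1)(g_-^2-1)-\gamma g_+g_-\right).\]

Expand the cosines into exponentials. Each of $ag_+$, $ag_-$ and $R$ becomes a finite sum of terms $ue^{iN\Phi}$. Here $u\in C_c^\infty(U)$, the phase $\Phi$ is real and smooth near the support of $u$, and neither depends on $N$. Attached to each term are integers $p,q$ with $|p|,|q|\le4n$ and
\[|d\Phi-p\xi_+-q\xi_-|_B\le8n\eta\]
on the support of $u$. Consequently
\begin{equation}\label{E:hess}
\nabla^2\left(-N^{-2}ue^{iN\Phi}\right)=ue^{iN\Phi}(p\xi_++q\xi_-)^2+O(\eta|u|)+O_\eta(1/N).
\end{equation}
The first error constant depends only on $n$. The second may depend on all choices other than $N$. The same formula holds if $u$ is multiplied by a smooth function.

The terms of $ag_+$ have $p\ne0=q$, and $\sum|u|\le C|a|$. Dividing each $u$ by $p^2$ and summing the functions in \eqref{E:hess}, we obtain a real function $f_+$ whose Hessian has main term $ag_+\xi_+^2$. In the same way we obtain $f_-$ with main term $ag_-\xi_-^2$.

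By \eqref{E:square}, the terms of $R$ have $pq\ne0$, and $\sum|u|\le Ca^2$. Summing over these terms, set
\[f_0=-N^{-2}\Re\sum\frac{ue^{iN\Phi}}{2pqs},\qquad h=\Re\sum\frac{ue^{iN\Phi}}{2pqs}(p\xi_++q\xi_-)^2.\]
Since $dE_B\bigl((p\xi_++q\xi_-)^2\bigr)=2pqs$, we have $dE_B(h)=R$ and $|h|_B\le Ca^2/s$.

The function $f=f_++f_-+f_0$ satisfies $|f|+|df|=O_\eta(1/N)$ and
\[\nabla^2f=P+O(\eta)+O_\eta(1/N),\qquad P:=ag_+\xi_+^2+ag_-\xi_-^2+h.\]
Note that $s\le1$ by Lemma \ref{L:alg}(b). For small $c_0$ we thus have $|P|_B\le C|a|\le1/4$. Taylor's formula and Lemma \ref{L:alg} now give
\begin{align*}
E(B+P)-E(B)&=R+\tfrac14a^2(g_+^2+g_-^2)+\gamma a^2g_+g_-+O(|a|^3/s)\\
&=\tfrac14a^2\left(1+g_+^2g_-^2\right)+O(|a|^3/s),
\end{align*}
with an error constant depending only on $n$ and $\Lambda$. For small $c_0$ this lies between $a^2/8$ and $Ca^2$. It remains to take $\eta$ small and then $N$ large.
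\end{proof}

\begin{Prop}\label{P:stage}
There are constants $c_1$ and $C$ with the following property. Let $B$ be a smooth metric and $\Eh$ a continuous function on $W$, with $0<E(B)<\Eh\le\Lambda$. Set
\[\mu=\min\{E(B),\Eh-E(B)\}.\]
Then for each tolerance $\eps$ there is a real $f\in C^\infty(W)$ with
\begin{gather*}
|f|+|df|<\eps,\qquad|\nabla^2f|_B\le\min\{C\sqrt\mu,1/4\},\\
2c_1\mu\le E(B+\nabla^2f)-E(B)\le\mu/3.
\end{gather*}
\end{Prop}

\begin{proof}
Write $E=E(B)$. By Lemma \ref{L:alg}(b) and continuity, there is a labelled refinement $(U_i,\lambda_i,\chi_i)$ on $W$ such that each $U_i$ carries smooth $B$-unit 1-forms $\alpha,\alpha'$ with
\[\sigma_B(\alpha,\alpha)\ge2c_2\sqrt E,\qquad\sigma_B(\alpha',\alpha')\le-2c_2\sqrt E.\]
Choose a smooth $b$ with $\frac12\sqrt\mu\le b\le\sqrt\mu$. Put $a_i=\kappa\chi_ib$, where $\kappa>0$ will be small, depending only on $n$ and $\Lambda$.

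We treat the labels one at a time. Starting from $B_0=B$, we construct $f_i\in C_c^\infty(U_i)$ and $B_k=B_{k-1}+\sum_{\lambda_i=k}\nabla^2f_i$ so that
\begin{equation}\label{E:ind}
\begin{gathered}
|B_k-B_{k-1}|_B\le C\kappa\sqrt\mu,\\
\frac18\sum_{\lambda_i=k}a_i^2-\frac{\kappa^2\mu}{128n}\le E(B_k)-E(B_{k-1})\le C\kappa^2\mu,
\end{gathered}
\end{equation}
with $C$ independent of $\kappa$.

Suppose that $B_{k-1}$ has been constructed. Since $\mu\le E\le\Lambda$, for small $\kappa$ we have $|B_{k-1}-B|_B\le1/4$ and $E(B_{k-1})\le E+\mu/3\le\Lambda$. By Lemma \ref{L:alg}(a), we may also assume that $\sigma:=\sigma_{B_{k-1}}$ differs from $\sigma_B$ by at most $c_2\sqrt E$ on $B$-unit covectors.

On a set $U_i$ with label $k$, consider the quadratic polynomial
\[t\mapsto\sigma(\alpha+t\alpha',\alpha+t\alpha').\]
Its coefficients are bounded by $C\sqrt E$. Its constant term is at least $c_2\sqrt E$ and its leading coefficient is at most $-c_2\sqrt E$. It therefore has two smooth real roots $t_\pm$ with $|t_\pm|\le C$, and
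\[\sigma(\alpha+t_+\alpha',\alpha+t_-\alpha')=2\sigma(\alpha,\alpha)-\frac{2\sigma(\alpha,\alpha')^2}{\sigma(\alpha',\alpha')}\ge2c_2\sqrt E.\]
Restrict $\alpha+t_\pm\alpha'$ to $H$, extend by zero on the $B_{k-1}$-orthogonal complement, and normalize. This gives forms $\xi_\pm$ as in Lemma \ref{L:wave} for the metric $B_{k-1}$, with $s\ge c\sqrt E$. For small $\kappa$ we have $|a_i|\le\kappa\sqrt E\le c_0s$.

Apply Lemma \ref{L:wave} with an error smaller than the minima on $\overline{U_i}$ of $\eps/(2n)$, $\kappa\sqrt\mu$ and $\kappa^2\mu/(128n)$. The sets with label $k$ are disjoint, so \eqref{E:ind} follows.

Finally let $f=\sum f_i$. Summing \eqref{E:ind} gives $|\nabla^2f|_B\le C\kappa\sqrt\mu$ and
\[\kappa^2\mu/64\le E(B+\nabla^2f)-E(B)\le C\kappa^2\mu.\]
For small $\kappa$ these imply the required bounds.
\end{proof}

The effect of repeating this step is described by an elementary lemma.

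\begin{Lem}\label{L:seq}
Let $0<E_0<\Eh$ be numbers. Suppose that
\[c_1\mu_j\le E_{j+1}-E_j\le\mu_j/2,\qquad\mu_j=\min\{E_j,\Eh-E_j\}.\]
Then $0<E_j<\Eh$ for all $j$, and
\[\frac{E_j}{\Eh-E_j}\ge(1+c_1)^j\frac{E_0}{\Eh},\qquad\sum_j\sqrt{\mu_j}\le C\sqrt{\Eh-E_0}.\]
\end{Lem}

\begin{proof}
The $E_j$ increase and stay below $\Eh$, so $\mu_j\le\Eh-E_0$. While $E_j\le\Eh/2$ we have $\mu_j=E_j$ and $E_{j+1}\ge(1+c_1)E_j$. Afterwards we have $\mu_j=\Eh-E_j$ and $\mu_{j+1}\le(1-c_1)\mu_j$. In both cases $E_j/(\Eh-E_j)$ is multiplied by at least $1+c_1$. The sum is bounded by two geometric series.
\end{proof}

\section{Passing to the limit}\label{S:iter}

Let $S$ be as in Theorem A and let $\iota_S$ be the inclusion. Suppose that $\iota$ is a $C^2$ immersion of an open subset of $S$ which is $C^1$-close to $\iota_S$. Let $\nu_\iota$ be its unit normal on the inward side, and set
\[\II_\iota=\langle\nabla^2\iota,\nu_\iota\rangle,\qquad\vartheta_\iota=\langle d\iota,i\nu_\iota\rangle,\qquad B_\iota=\II_\iota+K\vartheta_\iota^2.\]
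The brackets denote the real Euclidean product. The constant $K\ge0$ is fixed so that $B_{\iota_S}>0$, and we take $K=0$ when $S$ is strongly convex.

The bundle $H_\iota=\ker\vartheta_\iota$ inherits a complex structure $J_\iota$ from $\C^n$. If $B_\iota>0$, then the image of $\iota$ is strongly $\C$-convex, and strongly convex if $K=0$. Its invariant is $\exp(-E_\iota)$, where $E_\iota=E(B_\iota)$ is computed using $H_\iota$ and $J_\iota$.

\begin{Lem}\label{L:graph}
Let $\iota$ be as above and smooth on $W$, with $B_\iota>0$. Given a constant $M\ge1$ and a tolerance $\tau$, there is a tolerance $\eps$ with the following property. If
\[|f|+|df|<\eps,\qquad M^{-1}B_\iota\le B_\iota+\nabla^2f\le MB_\iota,\]
then $\iota'=\iota+f\nu_\iota$ is an immersion with $B_{\iota'}>0$, and each of
\begin{gather*}
|\iota'-\iota|+|d\iota'-d\iota|,\qquad|\nabla^2\iota'-\nabla^2\iota-(\nabla^2f)\nu_\iota|,\\
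|B_{\iota'}-B_\iota-\nabla^2f|,\qquad|E_{\iota'}-E(B_\iota+\nabla^2f)|
\end{gather*}
is less than $\tau$. Here $E(B_\iota+\nabla^2f)$ is computed using $H_\iota$ and $J_\iota$.
\end{Lem}

\begin{proof}
The four quantities are continuous functions of the 2-jet of $f$, and they vanish when the 1-jet vanishes. Over a compact subset of $W$ the permitted values of $\nabla^2f$ form a compact set. A constant $\eps$ therefore works locally, and a partition of unity gives a tolerance.
\end{proof}

Now let $\psi\le\varphi_S$ be given. Put
\[\Eh=-\log\psi,\qquad\Lambda=1+\max\Eh,\qquad W=\{\psi<\varphi_S\}.\]
Let $\delta_W$ be the smaller of $1$ and the distance to $S\setminus W$.

\begin{Remark}\label{R:ext}
Suppose that $u\in C^2(W)$, that $|u|+|du|\le\delta_W^2$, and that $\nabla^2u\to0$ at the boundary of $W$. Extend $u$ by zero. Then $u$ and $du$ are differentiable with derivative zero at each point of $S\setminus W$, and it follows that $u\in C^2(S)$. $\lozenge$
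\end{Remark}

Call a $C^2$ embedding $\iota$ of $S$, $C^1$-close to $\iota_S$, {\em prepared} if
\begin{itemize}
\item $\iota$ is smooth on $W$ and has the same 2-jet as $\iota_S$ at each point of $S\setminus W$;
\item $B_\iota>0$;
\item $0<E_\iota<\Eh$ on $W$.
\end{itemize}

\begin{Prop}\label{P:exact}
Let $\iota$ be prepared and let $\eps>0$. Then there is a $C^2$ embedding $\iota'$ with
\[\|\iota'-\iota\|_{C^1}\le\eps,\qquad|\nabla^2\iota'-\nabla^2\iota|\le C|B_\iota|,\qquad B_{\iota'}>0,\qquad E_{\iota'}=\Eh.\]
\end{Prop}

\begin{proof}
We may assume that $\eps\le1$ is so small that all maps within $\eps$ of $\iota$ in $C^1$ are embeddings.

On $W$ define $\iota_0=\iota$ and $\iota_{j+1}=\iota_j+f_j\nu_{\iota_j}$. Here $f_j$ is given by Proposition \ref{P:stage} for the data $H_{\iota_j}$, $J_{\iota_j}$ and $B_j=B_{\iota_j}$. Write $E_j=E_{\iota_j}$ and $\mu_j=\min\{E_j,\Eh-E_j\}$. By Lemma \ref{L:graph}, the tolerance at each step can be chosen so that
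\begin{align*}
|\iota_{j+1}-\iota_j|+|d\iota_{j+1}-d\iota_j|&\le2^{-j-1}\eps\delta_W^2,\\
|\nabla^2\iota_{j+1}-\nabla^2\iota_j|&\le C\sqrt{\mu_j}\,|B_j|,\\
|B_{j+1}-B_j|_{B_j}&\le\min\{C\sqrt{\mu_j},1/2\},\\
c_1\mu_j\le E_{j+1}-E_j&\le\mu_j/2.
\end{align*}

Apply Lemma \ref{L:seq} at each point. Its first estimate shows that $\Eh-E_j$, and hence $\mu_j$, tends to zero geometrically on compact subsets of $W$. Its second estimate shows that $C^{-1}B_\iota\le B_j\le CB_\iota$.

Thus $\iota_j$ converges in $C^2_{\rm loc}(W)$. The limit $\iota'$ satisfies $B_{\iota'}>0$ and $E_{\iota'}=\Eh$, and
\[|\iota'-\iota|+|d\iota'-d\iota|\le\eps\delta_W^2,\qquad|\nabla^2\iota'-\nabla^2\iota|\le C\sqrt{\Eh-E_\iota}\,|B_\iota|.\]
Since $E_\iota=\Eh$ off $W$, Remark \ref{R:ext} allows us to extend $\iota'$ by $\iota$.
\end{proof}

To deduce (b) from (a) in Theorem A, it is now enough to find prepared embeddings which converge to $\iota_S$ in $C^1$ and are bounded in $C^2$. Before doing so we prove the other implication.

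\begin{Prop}\label{P:nec}
In Theorem A, condition {\rm(b)} implies condition {\rm(a)}.
\end{Prop}

\begin{proof}
The functions $u_k=\langle\iota_k-\iota_S,\nu_{\iota_S}\rangle$ are bounded in $C^2$ and tend to zero in $C^1$. We have $\II_{\iota_k}=\II+\nabla^2u_k+o(1)$ and $(H_{\iota_k},J_{\iota_k})\to(H,J)$ uniformly.

Work in local coordinates, with a smooth unitary frame for $H$. For a symmetric form $A$ on $H$, let $L(A)$ be the complex determinant of the Hermitian form $A^J$, so that $L(A)^2=\det A^J$. With $A=\II|_H$ and $A_k=(\II+\nabla^2u_k)|_H$, condition (b) gives
\[\det A_k=\psi L(A_k)^2+o(1)\ge\psi\bigl(2L(A)L(A_k)-L(A)^2\bigr)+o(1).\]

Up to constant factors, both $\det A_k$ and $L(A_k)$ are minors of the matrix of $A_k$ in a frame $Z_j,\bar Z_j$ of $H\otimes\C$. By the Cauchy--Binet formula, $\det A_k-\det A$ and $L(A_k)-L(A)$ are, up to $o(1)$, linear combinations with smooth coefficients of minors of the coordinate Hessian of $u_k$. Such a minor is the distributional divergence of a field of size $O(|du_k|)$, so it tends to zero in the sense of distributions. In the limit we obtain $\det A\ge\psi L(A)^2$, that is, $\varphi_S\ge\psi$.
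\end{proof}

\section{The prescription problem for $n>2$}\label{S:high}

In these dimensions projective-umbilic points can be removed by general position.

\begin{proof}[Proof of Theorem A for $n>2$]
Consider $\iota=\iota_S+f\nu_{\iota_S}$ with $f\in C^\infty(W)$. Fix a small 1-jet of $f$ at a point. Then $H_\iota$ and $J_\iota$ are fixed there, and $\II_\iota$ is a fixed form plus a non-zero multiple of $\nabla^2f$.

The point is projective-umbilic exactly when $\II_\iota|_{H_\iota}$ is $J_\iota$-invariant. This amounts to the vanishing of a complex symmetric matrix of size $n-1$. The corresponding 2-jets therefore form a submanifold of codimension
\[n(n-1)>2n-1=\dim W.\]
By Thom's jet transversality theorem [GoGu, Ch.\,II, \S4], there are functions $f$ whose 2-jets avoid this submanifold and for which $|f|+|df|+|\nabla^2f|$ is less than any given tolerance.

For a sufficiently small tolerance, $B_\iota>0$ and $E_\iota<\Eh$ on $W$, and Remark \ref{R:ext} applies to $f$. We thus obtain prepared embeddings converging to $\iota_S$ in $C^2$. Propositions \ref{P:exact} and \ref{P:nec} complete the proof.
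\end{proof}

\section{The prescription problem for $n=2$}\label{S:two}

For $n=2$ projective-umbilic points occur stably along curves, so general position is of no help. Instead we replace $J$ by an auxiliary complex structure on $H$ for which there are no umbilic points. We then move this structure back to $J$ in small steps, corrugating at each step to keep umbilic points from appearing.

For positive definite forms $A,G$ on a real plane, let
\[d(A,G)=\frac12\log\frac{\max_vA(v,v)/G(v,v)}{\min_vA(v,v)/G(v,v)}.\]
This function is symmetric and satisfies the triangle inequality. On an oriented plane $G$ determines a complex structure $J_G$. With respect to $J_G$ we have
\[E(A)=\mathcal E\bigl(d(A,G)\bigr),\qquad\mathcal E(t):=2\log\cosh t.\]

Assume that $\psi<\varphi_S$ everywhere or that $S$ is the unit sphere. Write $B=B_{\iota_S}$ and $A=B|_H$, and let $G$ be the Euclidean metric on $H$. Define $D\ge0$ by $\mathcal E(D)=\Eh$. In the first case $W=S$ and $d(A,G)<D$. In the second case $d(A,G)=0$. In either case $W=\{D>0\}$, and there is a constant $0<\kappa<1/5$ with
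\[d(A,G)\le(1-5\kappa)D.\]

\begin{Prop}\label{P:two}
There is a constant $M$ such that for each tolerance $\eps$ there is a real $f\in C^\infty(W)$ with
\begin{gather*}
|f|+|df|<\eps,\qquad|\nabla^2f|_B\le M\sqrt{\Eh},\qquad M^{-1}B\le B+\nabla^2f\le MB,\\
\kappa D\le d\bigl((B+\nabla^2f)|_H,G\bigr)\le(1-\kappa)D.
\end{gather*}
\end{Prop}

\begin{proof}
If $(\nu_1,\nu_2)$ is the unit normal, then $(\bar\nu_2,-\bar\nu_1)$ is a nowhere-vanishing section of $H$. Hence $H^*$ has a smooth $A$-unit section $\zeta$. Choose a smooth function $\delta$ on $W$ with $\kappa D\le\delta<2\kappa D$, and set
\[G_0=A+(e^{2\delta}-1)\zeta^2.\]
Then $d(A,G_0)=\delta$.

Write $G=G_0(Z\cdot,\cdot)$, with $Z$ positive and self-adjoint for $G_0$, and put $G_t=G_0(Z^t\cdot,\cdot)$ for $0\le t\le1$. These metrics are smooth on $W$, $G_1=G$, and
\begin{equation}\label{E:speed}
d(G_t,G_{t'})=|t-t'|\,d(G_0,G)\le|t-t'|(1-3\kappa)D.
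\end{equation}
Let $D_t=\bigl(2\kappa+t(1-3\kappa)\bigr)D$. Say that a smooth metric $B'$ on $W$ is {\em good at time $t$} if
\[\kappa D\le d(B'|_H,G_t)<D_t.\]
Thus $B$ is good at time $0$.

Suppose that $B'$ is good at time $t$. Apply Proposition \ref{P:stage} repeatedly, using the complex structure $J_{G_t}$ and the target $\mathcal E(D_t)$. Since $\mathcal E(x)$ is comparable to $x^2$ on $[0,\max D]$, the initial ratio $E(B')/\mathcal E(D_t)$ is at least $c\kappa^2$. By Lemma \ref{L:seq}, after a number of steps depending only on $\kappa$ and $\Lambda$ we reach a metric $B''$ with
\[\tfrac34\mathcal E(D_t)\le E(B'')<\mathcal E(D_t).\]
As $\mathcal E$ is convex and $\mathcal E(0)=0$, this implies
\[\tfrac32\kappa D\le\tfrac34D_t\le d(B''|_H,G_t)<D_t.\]
By \eqref{E:speed} and the triangle inequality, $B''$ is good at every time $t'\le1$ with $t\le t'\le t+\kappa/2$.

Continuing in this way, we obtain a metric $B+\nabla^2f$ which is good at time $1$. This is the last assertion of the proposition. The total number of applications of Proposition \ref{P:stage} is bounded in terms of $\kappa$ and $\Lambda$. Each one changes the current metric by a relative amount at most $\min\{C\sqrt{\Eh},1/4\}$, and adds to $f$ a function with arbitrarily small 1-jet. The other assertions follow.
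\end{proof}

\begin{proof}[Proof of Theorem A for $n=2$]
Take $f$ from Proposition \ref{P:two} and put $\iota=\iota_S+f\nu_{\iota_S}$. On $W$ we have
\[0<\mathcal E(\kappa D)\le E(B+\nabla^2f)\le\mathcal E((1-\kappa)D)<\Eh.\]
Neither these bounds nor $M$ depend on the tolerance. For a small tolerance, Lemma \ref{L:graph} therefore gives $B_\iota>0$ and $0<E_\iota<\Eh$ on $W$. Since $\Eh=0$ off $W$, Remark \ref{R:ext} applies to $f$.

We have obtained prepared embeddings which converge to $\iota_S$ in $C^1$ and are bounded in $C^2$. Now apply Propositions \ref{P:exact} and \ref{P:nec}.
\end{proof}

\begin{proof}[Proof of Theorem B]
For the first assertion, apply Theorem A with $\psi=1-k^2$ and approximate the resulting embeddings in $C^2$ by smooth ones.

For the second, let $S$ be the unit sphere with its metric $g$, so that $B=\II=g$. Apply Proposition \ref{P:two} with $\psi=1/2$. We obtain $f\in C^\infty(S)$ such that $\nabla^2f|_H$ is nowhere $J$-invariant. This property is $C^2$-open, so we may take $f$ to be a polynomial.

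The embedding $p\mapsto(1-tf(p))p$ has first and second fundamental forms
\[g_t=(1-2tf)g+O(t^2),\qquad\II_t=g+t(\nabla^2f-fg)+O(t^2).\]
Hence $\II_t=(1+tf)g_t+t\nabla^2f+O(t^2)$. The first term is Hermitian on the new maximal complex subspaces. These subspaces and their complex structures converge to $(H,J)$ as $t\to0$. So for small $t\ne0$ the image is strongly convex and has no projective-umbilic point.
\end{proof}

\section{Smooth hypersurfaces with constant invariant}\label{S:rigid}

We now prove Theorem C. A projective image of the sphere has $\varphi_S\equiv1$. Conversely, a smooth strongly pseudoconvex hypersurface with $\varphi_S\equiv1$ is locally a projective image of the sphere ([Jen], [DeTr], [Bol1]). If it is compact and connected, it is then open and closed in one such image, and so equals it.

It remains to rule out the following situation, which we assume for the rest of the section: $S\subset\C^2$ is smooth, compact and strongly $\C$-convex, and $\beta_1\equiv k\in(0,1)$.

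After a translation $S$ encloses the origin. Then no complex tangent line passes through the origin, and $S$ is simply-connected (see [APS, \S\S2.4--2.5] and [BG2, \S3]).

We first construct a real coframe. Choose a Euclidean orthonormal coframe $dx,dy$ on $H$ such that $dx+i\,dy$ is $J$-linear and $\II|_H$ is proportional to $(1+k)dx^2+(1-k)dy^2$. It is unique up to a common sign, so it can be chosen smoothly on all of $S$. On $H$ put
\[\omega_\pm=\sqrt{1+k}\,dx\pm\sqrt{1-k}\,dy.\]
These are the null directions of the symbol $\sigma$. Let $\vartheta$ be the real contact form with $d\vartheta|_H=\omega_+\w\omega_-$.

\begin{Lem}\label{L:real}
The $\omega_\pm$ extend to real 1-forms on $S$ satisfying
\begin{equation}\label{E:real}
\begin{aligned}
d\vartheta&=2\rho\w\vartheta+\omega_+\w\omega_-,\\
d\omega_+&=\rho\w\omega_++\vartheta\w(p\omega_++q\omega_-),\\
d\omega_-&=\rho\w\omega_-+\vartheta\w(r\omega_+-p\omega_-)
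\end{aligned}
\end{equation}
for a real 1-form $\rho$ and real functions $p,q,r$.
\end{Lem}

\begin{proof}
For arbitrary extensions, the first equation determines $\rho$ modulo $\vartheta$. Adding $b_\pm\vartheta$ to $\omega_\pm$ changes $\rho$ by $-\frac12(b_-\omega_+-b_+\omega_-)$. It therefore changes $(d\omega_\pm-\rho\w\omega_\pm)|_H$ by $\frac32b_\pm\,\omega_+\w\omega_-$, and we can make both restrictions vanish. Adding a multiple of $\vartheta$ to $\rho$ then makes the remaining coefficient matrix trace-free.
\end{proof}

Let $m=-k-i\sqrt{1-k^2}$, so that $|m|=1$, and set
\[\alpha=\omega_++m\omega_-,\qquad\alpha^*=\omega_+-m\omega_-,\qquad\theta_0=-2m\vartheta.\]
On $H$, the form $\alpha$ is a multiple of $dx+i\,dy$ and $\alpha^*$ is a multiple of $(1+k)dx-i(1-k)dy$. Thus $\alpha$ is $J$-linear and, by \eqref{E:dual}, $\alpha^*$ is $J^*$-linear. Because $m$ is constant, \eqref{E:real} becomes
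\begin{equation}\label{E:cx}
\begin{aligned}
d\theta_0&=2\rho\w\theta_0+\alpha\w\alpha^*,\\
d\alpha&=\rho\w\alpha+\theta_0\w(R\alpha+Q\alpha^*),\\
d\alpha^*&=\rho\w\alpha^*+\theta_0\w(Q^*\alpha-R\alpha^*),
\end{aligned}
\end{equation}
where
\begin{equation}\label{E:RQ}
R=-\frac{mr+\bar mq}{4m},\qquad Q=-\frac{2p+mr-\bar mq}{4m},\qquad Q^*=-\frac{2p-mr+\bar mq}{4m}.
\end{equation}

The embedding of $S$ in projective space enters through the next lemma.

\begin{Lem}\label{L:frame}
There is a smooth map $F=(F_0,F_1,F_2)\colon S\to GL(3,\C)$ with
\[\Omega:=F^{-1}dF=\begin{pmatrix}\pi_0&\lambda&\gamma\\ \alpha&\pi_1&\lambda^*\\ \theta_0&\alpha^*&\pi_2\end{pmatrix},\qquad\pi_0+\pi_1+\pi_2=0,\qquad\pi_0-\pi_2=2\rho.\]
\end{Lem}

\begin{proof}
Write the complex tangent line at $z\in S$ as $\{\zeta\colon w_1\zeta_1+w_2\zeta_2=1\}$. Following [BG2, \S3], put
\[\eta'=z_2\,dz_1-z_1\,dz_2,\qquad\eta''=w_2\,dw_1-w_1\,dw_2,\qquad\theta=-w_1\,dz_1-w_2\,dz_2.\]
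These form a complex coframe with $\theta|_H=0$ and $d\theta=\eta'\w\eta''$. On $H$, $\eta'$ is $J$-linear and $\eta''$ is $J^*$-linear. Using $z_1w_1+z_2w_2=1$ we find that the matrix
\[F=\begin{pmatrix}1&0&0\\ z_1&w_2&-z_1\\ z_2&-w_1&-z_2\end{pmatrix}\quad\text{satisfies}\quad\det F=-1,\quad F^{-1}dF=\begin{pmatrix}0&0&0\\ \eta'&\theta&-\eta'\\ \theta&\eta''&-\theta\end{pmatrix}.\]

On $H$ we have $\alpha=a\eta'$ and $\alpha^*=a^*\eta''$ with nowhere-vanishing $a,a^*$. The first equation of \eqref{E:cx} then gives $\theta_0=aa^*\theta$. Since $S$ is simply-connected, there is a smooth $b$ with $b^3=a^*/a$.

We now multiply $F$ on the right by three matrices of determinant one, indexing rows and columns by $0,1,2$. The first is $\operatorname{diag}(ab,b,b/a^*)$. After this step $\Omega_{20}=\theta_0$, and $\Omega_{10},\Omega_{21}$ agree with $\alpha,\alpha^*$ modulo $\theta_0$.

The second is upper triangular and unipotent, with entries $x,y$ just above the diagonal. It replaces $\Omega_{10}$ by $\Omega_{10}-y\theta_0$ and $\Omega_{21}$ by $\Omega_{21}+x\theta_0$. So we can arrange that $\Omega_{10}=\alpha$ and $\Omega_{21}=\alpha^*$.

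The equation $d\Omega=-\Omega\w\Omega$ now gives $d\theta_0=(\pi_0-\pi_2)\w\theta_0+\alpha\w\alpha^*$. Hence $\pi_0-\pi_2\equiv2\rho$ modulo $\theta_0$. The third matrix differs from the identity only by an entry $t$ in the upper right corner. It fixes the entries of $\Omega$ below the diagonal and subtracts $2t\theta_0$ from $\pi_0-\pi_2$. A suitable $t$ completes the normalization.
\end{proof}

\begin{Prop}\label{P:vanish}
We have $q=r=0$ and $\pi_1=0$.
\end{Prop}

\begin{proof}
Put $\varpi=-\frac32\pi_1$, so that $\pi_0-\pi_1=\rho+\varpi$ and $\pi_1-\pi_2=\rho-\varpi$. From $d\Omega=-\Omega\w\Omega$ we obtain
\begin{align*}
d\alpha&=(\rho+\varpi)\w\alpha+\theta_0\w\lambda^*,&d\lambda^*&=\gamma\w\alpha-(\rho-\varpi)\w\lambda^*,\\
d\alpha^*&=(\rho-\varpi)\w\alpha^*-\theta_0\w\lambda,&d\lambda&=-\gamma\w\alpha^*-(\rho+\varpi)\w\lambda,
\end{align*}
together with
\begin{equation}\label{E:pi}
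d\pi_1=-\alpha\w\lambda-\lambda^*\w\alpha^*.
\end{equation}
Compare the formulas for $d\alpha$ and $d\alpha^*$ with \eqref{E:cx}. On $H$ we get $\varpi\w\alpha=\varpi\w\alpha^*=0$, so $\varpi=h\theta_0$ for some function $h$. The remaining terms give
\[\lambda^*\equiv(R-h)\alpha+Q\alpha^*,\qquad\lambda\equiv-Q^*\alpha+(R-h)\alpha^*\pmod{\theta_0}.\]
Restricting \eqref{E:pi} to $H$ yields $-\frac23h=-2(R-h)$, so $h=\frac34R$. Therefore
\begin{align*}
d(\lambda^*\w\alpha+\lambda\w\alpha^*)&=2\varpi\w\lambda^*\w\alpha-2\varpi\w\lambda\w\alpha^*\\
&=-\tfrac32R(Q-Q^*)\,\theta_0\w\alpha\w\alpha^*.
\end{align*}
By Stokes' theorem and \eqref{E:RQ},
\[\int_S(m^2r^2-\bar m^2q^2)\,\vartheta\w\omega_+\w\omega_-=0.\]
The imaginary part of this identity is
\[2k\sqrt{1-k^2}\int_S(r^2+q^2)\,\vartheta\w\omega_+\w\omega_-=0.\]
Since $0<k<1$, it follows that $q=r=0$. Then $R=h=0$, and so $\pi_1=0$.
\end{proof}

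\begin{proof}[End of the proof of Theorem C]
Let $Y$ be the real vector field with $\vartheta(Y)=1$ and $\omega_\pm(Y)=0$. Contracting \eqref{E:pi} with $Y$ and using $\pi_1=0$, we get $\lambda(Y)=0$. The differential
\[dF_1=F_0\lambda+F_2\alpha^*\]
therefore annihilates $Y$. It is injective on $H$ because $\alpha^*$ is. So $F_1\colon S\to\C^3$ has constant real rank two.

The level sets of $F_1$ are compact 1-manifolds, and their components are the orbits of $Y$. Thus every orbit is closed. Small transversal disks are embedded by $F_1$, so the return map of each orbit is the identity. The orbits are consequently the fibers of a circle bundle $S\to\Sigma$ over a closed surface. As $S$ is simply-connected, $\Sigma$ is a 2-sphere.

On the other hand, $q=0$ and \eqref{E:real} give $\mathcal L_Y\omega_+=(\rho(Y)+p)\,\omega_+$. The plane field $\ker\omega_+$ therefore contains $Y$ and is invariant under its flow. It descends to a line field on the 2-sphere $\Sigma$, which is impossible.
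\end{proof}

\section{Related problems}\label{S:other}

Projective-umbilic points are known to exist on circular hypersurfaces, as recalled above, and on real ellipsoids [Son]. Bolt [Bol2] studied hypersurfaces for which the coefficient of $\belt_S$ in affine coordinates is constant. That hypothesis is much stronger than the constancy of $|\belt_S|$ in Theorem C.

Two other umbilic problems were settled recently. Smooth counterexamples to the Carath\'eodory and Loewner conjectures were announced by Alp\"oge, who credited J.-P. Smith, and were simplified by Ando and Umehara [AnUm]. Wang and Yue [WaYu] then constructed strongly convex perturbations of $S^3$ without CR-umbilic points. CR-umbilic points are the zeros of Cartan's sixth order tensor, and neither kind of umbilicity implies the other [BG1].

The last assertion of Theorem B is the projective counterpart of the theorem of Wang and Yue, and it may well be accessible by their method. Their construction uses a circle symmetry and the periodic function
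\[\cos x+\cos y+\sin x\sin y\,(1+\cos x\cos y).\]
The same Fourier modes occur in Lemma \ref{L:wave} when only one chart is present. Their work concerns non-vanishing near the sphere, and does not address general hypersurfaces or prescribed values of an invariant.

The scheme of successive corrugations in \S\S\ref{S:corr}--\ref{S:iter} comes from Nash [Nas] and Kuiper [Kui]. The inequality $\psi\le\varphi_S$ plays the part of their shortness condition. The closest analytic precedent known to us is the construction by Chen, Vasseur and Yu [CVY] of non-unique continuous solutions of certain one-dimensional hyperbolic systems by convex integration. Moving frames were used in the projective geometry of real hypersurfaces by Jensen [Jen].

Two questions are left open here. We do not know whether Theorem C holds for $n>2$, or whether the extra hypothesis for $n=2$ in Theorem A can be dropped.

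\begin{thebibliography}{WaYu}

\bibitem[APS]{APS} M. Andersson, M. Passare and R. Sigurdsson, {\em Complex convexity and analytic functionals}, Birkh\"auser, 2004.

\bibitem[AnUm]{AnUm} N. Ando and M. Umehara, {\em A simple construction of smooth counterexamples to the Loewner and Carath\'eodory conjectures}, arXiv:2610.34036.

\bibitem[Bar]{Bar} D. E. Barrett, {\em Holomorphic projection and duality for domains in complex projective space}, Trans. Amer. Math. Soc. {\bf368} (2016); arXiv:0810.0858.

\bibitem[BG1]{BG1} D. E. Barrett and D. E. Grundmeier, {\em Projective-umbilic points of circular real hypersurfaces in $\C^2$}, arXiv:1909.09542.

\bibitem[BG2]{BG2} D. E. Barrett and D. E. Grundmeier, {\em Sums of CR and projective dual CR functions}, arXiv preprint, 2021.

\bibitem[Bol1]{Bol1} M. Bolt, {\em The M\"obius geometry of hypersurfaces}, Michigan Math. J. {\bf56} (2008).

\bibitem[Bol2]{Bol2} M. Bolt, {\em The M\"obius geometry of hypersurfaces, II}, Michigan Math. J. {\bf59} (2010).

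\bibitem[CVY]{CVY} R. M. Chen, A. F. Vasseur and C. Yu, {\em Non-uniqueness for continuous solutions to 1D hyperbolic systems}, arXiv:2407.02927.

\bibitem[DeTr]{DeTr} J. D\'etraz and J.-M. Tr\'epreau, {\em Une caract\'erisation des quadriques hermitiennes dans $\C^n$}, J. Analyse Math. {\bf55} (1990).

\bibitem[GoGu]{GoGu} M. Golubitsky and V. Guillemin, {\em Stable mappings and their singularities}, Springer, 1973.

\bibitem[Jen]{Jen} G. R. Jensen, {\em Projective deformation and biholomorphic equivalence of real hypersurfaces}, Ann. Global Anal. Geom. {\bf1} (1983).

\bibitem[Kui]{Kui} N. H. Kuiper, {\em On $C^1$-isometric imbeddings I, II}, Indag. Math. {\bf17} (1955).

\bibitem[Nas]{Nas} J. Nash, {\em $C^1$ isometric imbeddings}, Ann. of Math. {\bf60} (1954).

\bibitem[Son]{Son} D. N. Son, {\em The CR umbilical locus of a real ellipsoid in $\C^2$}, arXiv:2205.03342.

\bibitem[WaYu]{WaYu} Z. Wang and C. Yue, {\em Three spheres without CR umbilics}, arXiv:2612.24659.

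\end{thebibliography}
\end{document}
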